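# The sharp form of the subgroup alternative for automorphisms of free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Horbez proved that a finitely generated group of relative outer automorphisms of a nonsporadic free product $G_1*\dots*G_k*F_N$ either contains a fully irreducible element or virtually preserves a proper free factor. We replace "virtually" by "up to index $N+1$" when $k\ge1$. This is optimal for every choice of the $G_i$. For $\mathrm{Out}(F_N)$ we obtain the bound $\max(N+1,2N-2)$. We also show that the alternative holds for all subgroups, finitely generated or not, if and only if every $G_i$ satisfies the descending chain condition on fixed subgroups. This answers a question of Guirardel and Horbez.

## 1. Introduction

Let $G=G_1*\dots*G_k*F_N$, with the $G_i$ nontrivial and countable, and let $\mathcal F=\{[G_1],\dots,[G_k]\}$. We assume that $(G,\mathcal F)$ is *nonsporadic*: $k+N\ge3$ or $(k,N)=(0,2)$. A subgroup or element is *peripheral* if it is trivial or conjugate into some $G_i$.

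A *free factor* is a vertex stabilizer of a simplicial $G$-tree with trivial edge stabilizers in which all $G_i$ are elliptic. It is *proper* if it is nonperipheral and different from $G$.

The group $\mathrm{Out}(G,\mathcal F)$ consists of the outer automorphisms preserving each class $[G_i]$. Its subgroup $\mathrm{Out}(G,\mathcal F^{(t)})$ consists of those acting on each $G_i$ by a conjugation. An element is *fully irreducible* if no nonzero power preserves the conjugacy class of a proper free factor.

### Known results

Handel and Mosher [HM] proved the following alternative for finitely generated subgroups of $\mathrm{Out}(F_N)$. Horbez [Hor] removed finite generation when $\mathcal F=\emptyset$. The general form is due to Guirardel and Horbez.

**Theorem** [GH, Theorem 7.1]. *If $H\le\mathrm{Out}(G,\mathcal F)$ has finite fix type, then $H$ contains a fully irreducible element or virtually preserves the conjugacy class of a proper free factor.*

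Finite fix type is a technical condition, recalled in Section 6. It holds if $H$ is finitely generated or $G$ is toral relatively hyperbolic. It is used to show that isometric stabilizers of arational trees virtually fix free splittings, and [GH, Remark 6.11] asks whether it can be removed there.

The theorem gives no bound on the index. The best bounds I know come from aperiodicity theorems. For free groups, [HM, Theorem II.3.1] gives $|\mathrm{GL}_N(\mathbb Z/3)|$, which is of order $3^{N^2}$. Guerch [Gue] recently extended aperiodicity to free products of finitely presented torsion-free groups satisfying further hypotheses. The resulting bound depends on the $G_i$.

### New results

Put
$$\nu=N+1\quad\text{if }k\ge1,\qquad \nu=\max(N+1,\,2N-2)\quad\text{if }k=0 .$$

**Theorem A.** *Let $H$ be any subgroup of $\mathrm{Out}(G,\mathcal F)$ that virtually preserves the conjugacy class of a proper free factor. Then a subgroup of index at most $\nu$ in $H$ preserves the conjugacy class of some proper free factor.*

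*For every $(G,\mathcal F)$ there is a finitely generated $H$ for which the least such index is $N+1$. In $\mathrm{Out}(F_4)$ there is one for which it is $6$.*

So $\nu$ is optimal if $k\ge1$ or $N\le4$. For $k=0$ and $N\ge5$ it is optimal within a factor of $2$, and I do not determine the exact value. Combining Theorem A with the theorem above gives:

**Corollary B.** *If $H\le\mathrm{Out}(G,\mathcal F)$ is finitely generated, or has finite fix type, then either $H$ contains a fully irreducible element, or a subgroup of index at most $\nu$ preserves the conjugacy class of a proper free factor. When $N=0$, this subgroup is $H$ itself.*

A *fixed subgroup* of a group $P$ is the set of elements fixed by some set of automorphisms of $P$.

**Theorem C.** *The following are equivalent.*

1. *Every $G_i$ satisfies the descending chain condition on fixed subgroups.*
2. *Every subgroup of $\mathrm{Out}(G,\mathcal F)$ satisfies the conclusion of Corollary B.*
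3. *Every subgroup of $\mathrm{Out}(G,\mathcal F)$ contains a fully irreducible element, or virtually preserves the conjugacy class of a proper free factor or of a nonperipheral element.*
4. *The isometric stabilizer in $\mathrm{Out}(G,\mathcal F)$ of every arational tree virtually fixes a free splitting.*

*The same holds with $\mathrm{Out}(G,\mathcal F^{(t)})$ in place of $\mathrm{Out}(G,\mathcal F)$ and centralizers in place of fixed subgroups.*

Apart from the index bound, the sufficiency of (1) follows from [GH]. Its necessity is new, and answers their question negatively. The alternative fails even for the Grushko decomposition of a finitely presented torsion-free group (Example 6.2).

**Method.** A finite orbit of free factors defines a submodular function on the clopen subsets of the boundary of $G$, and we study its minimum cuts. Uncrossing minimum cuts goes back to Stallings and Dunwoody [DD]. Grouping them by crossing comes from the cactus theorem of Dinits, Karzanov and Lomonosov; see [EP]. Related uses of cuts appear in the study of line patterns [CM, Cas] and in relative Nielsen realization [HK]. The bipartite trees below are modelled on Guirardel's skeleta of transverse coverings [Gui].

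## 2. Preliminaries

### Trees and subgroups

A *splitting* is a minimal simplicial $G$-tree without inversions in which all $G_i$ are elliptic. It may be a point. Its quotient is finite, since $G$ is finitely generated relative to the $G_i$. It is a *peripheral splitting* if its edge stabilizers are peripheral. This includes splittings over finite groups.

A *Grushko tree* is a splitting with trivial edge stabilizers and peripheral vertex stabilizers. Fix one, $T$. The vertices of $T/G$ with nontrivial group are called *marked*.

A nonperipheral subgroup $W$ has a minimal subtree $T_W$. We say $W$ has *finite rank* if $T_W/W$ is finite. Then $T_W$ is a Grushko tree for the Kurosh decomposition $W=W_1*\dots*W_{k'}*F_{N'}$. The *rank* of $W$ is $k'+N'$, and we set
$$\eta(W)=N'-1+\sum_i\Big(1-\frac1{|W_i|}\Big)=\#\{\text{edges of }T_W/W\}-\sum_{v\in T_W/W}\frac1{|W_v|},$$
where $1/\infty=0$. This is $0$ if $T_W$ is a line, and at least $1/6$ otherwise. Since $1-1/n\ge1/2$ increases with $n$, the possible values form a well-ordered set. So do their finite sums. For peripheral $P$ we put $\eta(P)=-1/|P|$.

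We use the following standard facts.

- Free factors are malnormal, and contain every maximal peripheral subgroup that they meet nontrivially.
- Intersections of free factors are free factors, and rank drops under strict inclusion.
- If $A$ is a free factor of $G$, then $A\cap W$ is a free factor of $W$.
- A connected subgraph of $T/G$ carries a free factor. It is proper exactly when the subgraph is not all of $T/G$ and contains a cycle or two marked vertices.

A nonperipheral subgroup is *simple* if it lies in a proper free factor. Equivalently, its minimal subtree in some Grushko tree misses an orbit of edges.

### The boundary

Let $Z$ consist of the ends of $T$ and the vertices with infinite stabilizer. Each edge divides $Z$ into two *halves*, and the halves generate a topology in which $Z$ is a Cantor set. This space does not depend on $T$, so automorphisms permuting the classes $[G_i]$ act on it [GH2, Section 2].

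A nontrivial elliptic element fixes one vertex and no end. Endpoint pairs of hyperbolic elements are dense in $Z\times Z$. A nonperipheral subgroup $W$ of finite rank has its own boundary $\partial W\subseteq Z$, a closed set with convex hull $T_W$. If $A$ is a proper free factor, the stabilizer of $\partial A$ is $A$.

A *cut* is a nonempty proper clopen set $U\subset Z$. Its *sides* are $U$ and $U^c$. It *splits* a set if both sides meet that set. Cuts $U,V$ *cross* if all four *corners* $U\cap V$, $U\cap V^c$, $U^c\cap V$, $U^c\cap V^c$ are nonempty. Otherwise they are *nested*.

Every cut is a finite Boolean combination of halves. By density of endpoint pairs, every cut has a translate properly contained in any given nonempty open set.

A family of subsets of $Z$ is *locally finite* if each cut splits only finitely many members. A $G$-set is *$G$-finite* if it has finitely many orbits. Since $G$ acts freely on edges, a $G$-finite family of sets $\partial W$, or of pairs of vertices in $Z$, is locally finite. Conversely:

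**Lemma 2.1.** *Let $\mathcal J$ be a $G$-invariant locally finite family of closed sets with at least two points. Suppose every vertex belonging to a set $J\in\mathcal J$ has infinite valence in the convex hull of $J$. Then $\mathcal J$ is $G$-finite, and the stabilizer $W$ of each $J\in\mathcal J$ is nonperipheral of finite rank, with $\partial W=J$.*

*Proof.* The pairs $(J,e)$ with $e$ an edge of the hull of $J$ form a $G$-finite set. So $\mathcal J$ is $G$-finite and $W$ acts cocompactly on the hull. The hull has no leaves, so it equals $T_W$. Since $J$ is closed, it consists of the ends and the vertices of infinite valence of its hull. ∎

**Lemma 2.2.** *Let $U$ be a cut, and let $x\ne x'$ and $y\neq y'$ be points of $Z$. The number of $g\in G$ with $x,x'\in gU$ and $y,y'\notin gU$ is finite. It stays bounded when $(y,y')$ is replaced by $(py,py')$ with $p\in G_i$.*

*Proof.* Write $U$ as a Boolean combination of the halves of the edges of a finite subtree $D$. Let $F$ be a finite subtree containing an edge separating $x,x'$ and an edge separating $y,y'$.

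Suppose $gD$ shares no edge with $F$. Then it lies in one component of the complement of the open edges of $F$. All points of $Z$ belonging to the other components lie on the same side of $gU$. They include one of $x,x'$ and one of $y,y'$, so $g$ is not counted.

Hence the number is at most $|D||F|$, counting edges. For the last claim, choose $F$ to contain the vertex fixed by $G_i$ and use $F\cup pF$. ∎

## 3. Three lemmas on splittings

In Sections 3 and 4, $\Gamma$ is a group with $G=\mathrm{Inn}(G)\le\Gamma\le\mathrm{Aut}(G)$ which may *permute* the classes $[G_i]$. This generality is needed for an induction. An object is *periodic* if its $\Gamma$-orbit is $G$-finite. We say that $\Gamma$ *preserves* a $G$-tree if the action extends to $\Gamma$.

The first lemma also holds for sporadic free products.

**Lemma 3.1.** *Let $S$ be a peripheral splitting.*

1. *Its nonperipheral vertex groups have finite rank, and their minimal subtrees in some Grushko tree are pairwise edge-disjoint.*
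2. *If all vertex groups are peripheral and $\Gamma$ preserves $S$, then $\Gamma$ preserves a Grushko tree.*
3. *If $S$ is not a point and has finite edge groups, then*
$$\eta(G)=\sum_{v\in S/G}\kappa(v),\qquad \kappa(v)=\eta(G_v)+\frac12\sum_{e}\frac1{|G_e|},$$
*where $e$ runs over the oriented edges of $S/G$ starting at $v$. Moreover $\kappa(v)\ge0$ and $\kappa(v)>\eta(G_v)$.*

*Proof.* Equivariantly replace each vertex with nonperipheral group $W$ by a copy of $T_W$. Attach each incident edge at a vertex fixed by its stabilizer. The result $\hat S$ is a splitting with peripheral vertex stabilizers. Its quotient is finite, so each $W$ has finite rank.

For a maximal peripheral subgroup $P$, let $C_P$ be the set of points of $\hat S$ fixed by some nontrivial element of $P$. These are disjoint subtrees, and they contain all edges with nontrivial stabilizer. Collapsing them gives a Grushko tree $T'$ in which the copies of the $T_W$ embed edge-disjointly. This proves (1). The collapse is canonical, which proves (2).

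For (3), let $o\in C_P$ be a vertex fixed by $P$. Every other vertex of $C_P$ has the same stabilizer as the edge leading from it towards $o$. So the collapse does not change the quantity $\sum_e1/|G_e|-\sum_v1/|G_v|$, summed over the quotient. This gives the formula.

If $G_v$ is infinite, then $\eta(G_v)\ge0$. If $G_v$ is finite and $v$ has valence $d$ in $S$, then $\kappa(v)=(d-2)/(2|G_v|)\ge0$. ∎

We need two theorems of Dicks and Dunwoody.

- A nested family of nonempty proper subsets of a set, closed under complements and with finitely many members between any two, is the set of oriented edges of a tree, ordered in the natural way [DD, Theorem II.1.5].
- If a group acts on a connected graph, the Boolean ring of vertex sets with finite coboundary is generated by an invariant nested family [DD, Theorem II.2.20].

**Lemma 3.2.** *Let $\mathcal W$ be a finite union of conjugacy classes of nonperipheral subgroups of finite rank, and let $B$ be another such subgroup. Suppose a cut $U$ splits $\partial B$ but no $\partial W$ with $W\in\mathcal W$. Then there is a splitting over finite groups in which all members of $\mathcal W$ are elliptic and $B$ is not.*

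*Proof.* Subdivide the edges of $T$ at their midpoints. For each $W\in\mathcal W$, add a cone vertex joined to all midpoints in $T_W$. We get a connected graph $X$ on whose edges $G$ acts freely.

Writing $U$ in terms of halves gives a set of vertices of the subdivided tree with finite coboundary. Only finitely many $T_W$ contain an edge of this coboundary. Each of these is cut into finitely many subtrees. Every infinite one carries a point of $\partial W$, so all the infinite ones lie on the same side. Put each cone vertex on the side of $\partial W$. This gives a vertex set $U'$ of $X$ with finite coboundary.

Let $x$ be a midpoint in $T_B$. The orbit $Bx$ accumulates at every point of $\partial B$, so it has infinitely many points on both sides of $U'$. The same is therefore true for some member $E$ of a $G$-invariant nested generating family.

Any two vertices of $X$ are separated by only finitely many translates of $E$. So these translates and their complements define a $G$-tree $S$, together with an equivariant map $f$ from the vertices of $X$ to those of $S$. The edge stabilizers of $S$ are finite, and the $G_i$ and the members of $\mathcal W$ are elliptic.

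If $B$ fixed a point $o$, the edge given by $E$ would meet the interior of $b[o,f(x)]$ for infinitely many $b\in B$. This contradicts the finiteness of edge stabilizers. Now subdivide $S$ and take its minimal subtree. ∎

We shall use two hypotheses on $\Gamma$.

- **(P1)** Some proper free factor is periodic.
- **(P2)** Some pair of distinct maximal peripheral subgroups is periodic.

**Lemma 3.3.** *Let $W$ be a nonperipheral, nonsimple vertex group of a peripheral splitting, whose conjugacy class is $\Gamma$-invariant. Let $\Gamma_W\le\mathrm{Aut}(W)$ be induced by the stabilizer of $W$ in $\Gamma$.*

1. *Every Grushko tree $R$ of $W$ embeds in a Grushko tree $\hat R$ of $G$ which is the edge-disjoint union of the translates of $R$. If $\Gamma_W$ preserves $R$, then $\Gamma$ preserves $\hat R$.*
2. *$W$ is nonsporadic, and its free part has rank $N'\le N$. Subgroups simple in $W$ are simple in $G$.*
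3. *If $\Gamma$ satisfies (P2), so does $\Gamma_W$. If $A$ is a periodic proper free factor of $G$, then either $\Gamma_W$ satisfies (P2), or some conjugate of $A$ meets $W$ in a $\Gamma_W$-periodic proper free factor of $W$.*

*Proof.* Take $T'$ from the proof of Lemma 3.1. Since $W$ is not simple, the translates of $T_W$ cover $T'$. In particular, no edge of the original splitting has trivial stabilizer.

If a vertex $x\in T_W$ lies in another translate of $T_W$, an edge of the splitting was attached at $x$, so $W_x\neq1$. Otherwise $G_x\le W$. Thus translates of $T_W$ meet only at vertices with nontrivial stabilizer. A vertex $x$ with $G_x\ne1$ lies in $T_W$ if and only if $G_x\cap W\ne1$.

Let $\Sigma$ be the bipartite graph joining a conjugate of $W$ to a maximal peripheral subgroup whenever they intersect nontrivially. It is the incidence graph between the translates of $T_W$ and the vertices of $T'$ with nontrivial stabilizer. So $\Sigma$ is a tree, and $\Gamma$ acts on it.

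(1) Replace each conjugate of $W$ in $\Sigma$ by a copy of $R$. Attach each edge at the unique point fixed by its stabilizer, and collapse the old edges. This gives $\hat R$, and involves no choices.

(2) The graph $\hat R/G$ is obtained from $R/W$ by identifying some marked vertices. This preserves the rank and does not decrease the first Betti number. If $k=0$ then $W=G$. This gives the first assertion. A subtree of $R$ missing an orbit of edges also misses one in $\hat R$, which gives the second.

(3) Since $W$ is its own normalizer, an object $\xi$ is $\Gamma_W$-periodic whenever $(W,\xi)$ is $\Gamma$-periodic.

Let $(P,P')$ be a periodic pair as in (P2). After conjugation, the path from $P$ to $P'$ in $\Sigma$ begins $P,W,P''$. Then $(P\cap W,P''\cap W)$ is $\Gamma_W$-periodic.

Now let $A$ be a periodic proper free factor. Let $\Sigma_A$ be its minimal subtree in $\Sigma$, or its unique fixed vertex. The quotient $\Sigma_A/A$ is finite. After conjugation $W$ is a vertex of $\Sigma_A$, and then $(W,A)$ is periodic. If $A\cap W$ is nonperipheral, it is a periodic free factor of $W$. It differs from $W$ because $W$ is not simple.

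Otherwise $W$ has at least two neighbours in $\Sigma_A$, and they form finitely many $(A\cap W)$-orbits. If $A\cap W=1$, let $P,P'$ be any two of them. If $A\cap W\ne1$, let $P$ be the maximal peripheral subgroup containing $A\cap W$, and let $P'\ne P$ be one of them. In both cases there are finitely many choices up to $A\cap W$. So $(P\cap W,P'\cap W)$ is $\Gamma_W$-periodic. ∎

## 4. The structure theorem

**Theorem 4.1.** *If $\Gamma$ satisfies (P1) or (P2), then it preserves one of the following:*

- **(a)** *a Grushko tree;*
- **(b)** *a nonempty family of simple subgroups whose minimal subtrees in some Grushko tree are pairwise edge-disjoint;*
- **(c)** *a nonempty family of simple cyclic subgroups forming at most $N+1$ conjugacy classes.*

Throughout this section, $(G,\mathcal F,\Gamma)$ is a counterexample with $\eta(G)$ minimal. We derive a contradiction.

### Step 0. Consequences of minimality

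**(0.1)** *Let $\mathcal W$ be a nonempty $\Gamma$-invariant family of nonperipheral vertex groups of a peripheral splitting $S$. Then $\mathcal W$ is a single conjugacy class of nonsimple subgroups. If $S$ has finite edge groups, it is a point.*

Since (b) fails, Lemma 3.1(1) shows that some $W\in\mathcal W$ is not simple. The translates of its minimal subtree cover the Grushko tree given by that lemma, so $\mathcal W$ is the conjugacy class of $W$.

Suppose $S$ has finite edge groups and is not a point. Then $\eta(W)<\eta(G)$ by Lemma 3.1(3). By Lemma 3.3(2),(3) and minimality, $\Gamma_W$ satisfies (a), (b) or (c). Each of these passes to $\Gamma$ by Lemma 3.3(1),(2), taking all $G$-conjugates in cases (b) and (c). This is a contradiction.

Together with Lemma 3.1(2), this gives:

**(0.2)** *$\Gamma$ preserves no splitting over finite groups other than a point.*

### Step 1. Minimum cuts

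A *pattern* is a nonempty, $\Gamma$-invariant, locally finite set $\mathcal P$ of subsets of $Z$, each of which is a two-point set or the boundary of a proper free factor. Fix a pattern for Steps 1–6.

For a cut $U$, let $\delta U$ be the set of members of $\mathcal P$ that it splits, and let $c(U)=|\delta U|$. Let $m$ be the minimum of $c$, and let $\mathcal M$ be the set of cuts attaining it. This set is $\Gamma$-invariant and closed under complements.

If $U\cap V\neq\emptyset$ and $U\cup V\ne Z$, then
$$c(U\cap V)+c(U\cup V)\le c(U)+c(V),\tag{1.1}$$
because this holds for the contribution of each member of $\mathcal P$. If moreover $U,V\in\mathcal M$, then $U\cap V$ and $U\cup V$ lie in $\mathcal M$, and equality holds for each contribution. Applying this to all choices of sides gives:

**(1.2)** *If $U,V\in\mathcal M$ cross, their four corners lie in $\mathcal M$, and every member of $\delta U\cap\delta V$ meets all four corners.*

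For a family $K$ of cuts, a *$K$-class* is an equivalence class for the relation "not separated by a member of $K$". Classes are closed.

### Step 2. $\mathcal M$ separates the points of $Z$

Suppose not, and let $\mathcal J$ be the family of $\mathcal M$-classes with at least two points.

We claim that if a cut $E$ splits distinct classes $J_1,\dots,J_n$, then $c(E)-m\ge n$. For $n=1$ this says that $E\notin\mathcal M$. For $n\ge2$, choose $U\in\mathcal M$ separating $J_1$ from $J_2$. Then $E\cap U$ splits the $J_i$ contained in $U$, and $E\cup U$ splits the others. The claim follows from (1.1) by induction.

So $\mathcal J$ is locally finite. If a vertex $v$ belongs to $J\in\mathcal J$, the infinite group $G_v$ preserves $J$, so $v$ has infinite valence in its hull. By Lemma 2.1, the stabilizers of the members of $\mathcal J$ form a $\Gamma$-invariant, $G$-finite family $\mathcal W$, with $\mathcal J=\{\partial W:W\in\mathcal W\}$.

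Consider the splittings over finite groups in which all members of $\mathcal W$ are elliptic. Choose one, $S$, minimizing the sum of $\eta(G_v)$ over the vertices $v\in S/G$ with nonperipheral group. Let $W\in\mathcal W$ lie in the vertex group $B$.

Suppose $\partial B\ne\partial W$. Then $\eta(B)>0$, and some member of $\mathcal M$ splits $\partial B$. Refine $S$ at $B$ using the minimal $B$-subtree of the splitting given by Lemma 3.2. The members of $\mathcal W$ remain elliptic. The sum decreases, by Lemma 3.1(3) applied to $B$. This is a contradiction.

Hence $\partial B=\partial W$, and so $B=W$. Thus $\mathcal W$ consists of vertex groups of $S$. Since $\partial W\ne Z$, the tree $S$ is not a point. This contradicts (0.1).

By compactness, every cut is now a finite Boolean combination of members of $\mathcal M$. Applying this to the finitely many orbits of halves, we obtain a $G$-finite, $G$-invariant family $\mathcal C\subseteq\mathcal M$ that separates points.

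### Step 3. Components have no open classes

Form the graph on $\mathcal M$, with each cut identified with its complement, in which crossing cuts are adjacent. A *component* means a connected component of this graph.

**(3.1)** *For distinct components $K,K'$, there are a $K$-class $X$ and a $K'$-class $X'$ with $X\cup X'=Z$.*

Let $V\in K'$. Each $U\in K$ splits exactly one side of $V$, and has a side contained in it. Crossing members of $K$ therefore split the same side of $V$. So the other side $V^*$ lies in a single $K$-class.

If $V,V'\in K'$ cross, then $V^*$ meets $V'^*$. Hence $\bigcup_{V\in K'}V^*$ lies in a single $K$-class. No member of $K'$ splits the complement of this union. This proves (3.1).

**(3.2)** *If $K$ is a component, no $K$-class is open.*

An open class is a cut. By (3.1), any two open classes, of the same or different components, are nested. Suppose one exists, and let $\mathcal N$ consist of its $\Gamma$-translates and their complements. All members of $\mathcal N$ have $G$-stabilizers of the same order $q$, which is finite by Lemma 2.2.

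Let $\mathcal N_0\subseteq\mathcal N$ be nonempty, $G$-invariant, $G$-finite and closed under complements. By Lemma 2.2 it is the set of oriented edges of a tree, in which each $G_i$ has bounded orbits.

This tree is minimal: each $U\in\mathcal N_0$ satisfies $gU\subsetneq U$ for some $g$, so each edge lies on an axis. It also has no vertex of valence two. Such a vertex would give members $U\subsetneq V$ such that every member has a side in $U$ or in $V^c$. A translate of $U$ inside $V\setminus U$ has no such side.

After subdivision we have a splitting with edge groups of order $q$. In Lemma 3.1(3), each original vertex satisfies $\kappa(v)\ge\frac16\sum_e1/q$, since $(d-2)/2\ge d/6$ for $d\ge3$. Hence $|\mathcal N_0/G|\le6q\,\eta(G)$.

So $\mathcal N$ itself is $G$-finite. Its tree is preserved by $\Gamma$, contradicting (0.2).

### Step 4. The tree of components

For a component $K$, let $J_K$ be the complement of the union of the interiors of the $K$-classes. It is closed, and by (3.2) it meets every $K$-class.

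In (3.1), the open set $Z\setminus X$ lies in $X'$, so $J_{K'}\subseteq X$. Similarly $J_K\subseteq X'$. Thus the members of $\mathcal M$ that split $J_K$ are exactly those of $K$. By Step 2, each $K$-class contains exactly one point of $J_K$.

Let $\pi_K:Z\to J_K$ be the resulting retraction. It is constant on $J_{K'}$ for $K'\ne K$, and (3.1) becomes:

**(4.1)** *If $K\ne K'$ and $z\in Z$, then $\pi_K(z)=\pi_K(J_{K'})$ or $\pi_{K'}(z)=\pi_{K'}(J_K)$.*

By compactness, $K$ generates the topology of $J_K$, so $\pi_K$ is continuous. By (3.2), $J_K$ has no isolated point. In particular, every vertex in $J_K$ has infinite valence in its hull.

The family of all $J_K$ is locally finite, since each cut is a Boolean combination of finitely many members of $\mathcal M$. By Lemma 2.1, the stabilizer $G_K$ of $K$ has finite rank and $\partial G_K=J_K$.

For $K\ne K'$, the sets $J_K$ and $J_{K'}$ share at most one point. Such a point is a vertex. Indeed, if it were an end, the two hulls would share infinitely many edges. By local finiteness, $G_K\cap G_{K'}$ would contain a nontrivial element. This element would fix the shared end and so be hyperbolic. Both its endpoints would then lie in $J_K\cap J_{K'}$.

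Let $S$ be the bipartite incidence graph between the components $K$ and the points lying in at least two of the sets $J_K$. We show that $S$ is a peripheral splitting.

*No cycles.* In an embedded cycle $K,v_1,K_1,\dots,v_n,K$, the map $\pi_K$ is constant on each $J_{K_i}$. This forces $v_1=v_n$, which is absurd.

*Connectedness.* Say that $L\notin\{K,K'\}$ *separates* $K,K'$ if $\pi_L(J_K)\ne\pi_L(J_{K'})$. Some member of $\mathcal C$ separates these two points. It belongs to $L$, so it separates $J_K$ from $J_{K'}$. By Lemma 2.2 there are finitely many separators $L$. Their number is bounded for $K'=pK$ with $p\in G_i$.

If $K\ne K'$ have no separator, then no member of $\mathcal M$ separates $\pi_K(J_{K'})$ from $\pi_{K'}(J_K)$. These points are therefore equal, and $K,K'$ are at distance two in $S$.

Suppose $L$ separates $K,K'$, and $M$ separates $K,L$. Applying (4.1) to $M,L$ and $z\in J_K$ gives
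$$\pi_L(J_M)=\pi_L(J_K)\ne\pi_L(J_{K'}).$$
So $M\ne K'$. Applying (4.1) to $z\in J_{K'}$ then gives $\pi_M(J_{K'})=\pi_M(J_L)\neq\pi_M(J_K)$. Hence $M$ separates $K,K'$.

It follows that $K,L$ have fewer separators than $K,K'$, and by symmetry so do $L,K'$. By induction, $K$ and $K'$ are joined by a path whose length is bounded in terms of their number of separators.

Thus $S$ is a tree with peripheral edge stabilizers in which each $G_i$ has bounded orbits. It is minimal, since $G_K$ fixes only the vertex $K$. From (0.1) we obtain:

**(4.2)** *The components form a single $G$-orbit, and $G_K$ is not simple.*

We also need:

**(4.3)** *If $\pi_K(z)$ is an end, then $z=\pi_K(z)$.*

Otherwise a member of some component $K'\ne K$ separates $z$ from $\pi_K(z)$. By (4.1), $\pi_K(z)=\pi_K(J_{K'})$. This is the first shared point on the path from $K$ to $K'$ in $S$, so it is a vertex.

### Step 5. Crossing members of $\mathcal M$ split no common member of $\mathcal P$

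Suppose $U,V\in K$ cross and both split $\Lambda\in\mathcal P$. By (1.2), $\Lambda$ meets all four corners. We claim that every $V'\in K$ crossing $U$ also splits $\Lambda$.

If not, choose sides so that $\Lambda\subseteq V'$ and $U\setminus V'$ meets $V$. Then the minimum cuts $U\cap V$ and $U\cap V'$ cross, and both split $\Lambda$. But $\Lambda$ misses their corner $(U\cap V)\setminus V'$, contradicting (1.2).

By connectedness, every member of $K$ splits $\Lambda$. The set of such $\Lambda$ is finite and $G_K$-invariant. So a finite-index subgroup of $G_K$ preserves $\Lambda$.

This is impossible if $|\Lambda|=2$, since $\partial G_K$ is infinite. If $\Lambda=\partial A$ for a proper free factor $A$, malnormality gives $G_K\le A$. This contradicts (4.2).

### Step 6. The pattern consists of lines

Fix a component $K$, and write $J=J_K$ and $\pi=\pi_K$.

**(6.1)** *Any two nested members of $K$ are crossed by a common member of $K$.*

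By (3.2), $K$ is not a single complementary pair. So it suffices to exclude a geodesic $V_0,V_1,V_2,V_3$ in the crossing graph. Choose sides with $V_0\subseteq V_2$ and $V_3\subseteq V_1$, and put $Q=V_1\cap V_2\in\mathcal M$.

The sets $Q\cap V_0$, $V_0\setminus Q$ and $(Q\cup V_0)^c$ are nonempty. If $Q\subseteq V_0$, the four corners of $V_0,V_3$ contain the nonempty sets
$$V_2\cap V_3,\quad V_0\setminus V_1,\quad V_3\setminus V_2,\quad (V_1\cup V_2)^c.$$
This is impossible, since $V_0$ and $V_3$ do not cross. So $Q$ crosses $V_0$. By symmetry it crosses $V_3$, and the path is not geodesic.

**(6.2)** *If $x\in J$ and $y,y'\in J\setminus\{x\}$, some member of $K$ contains $y,y'$ but not $x$.*

Take $V\ni y$ and $V'\ni y'$ in $K$, both missing $x$. If they cross, use $V\cup V'$. Otherwise take $X\in K$ crossing both and missing $x$, and use $V\cup X\cup V'$. The union lies in $\mathcal M$ by (1.1). It splits $J$, so it lies in $K$.

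**(6.3)** *Let $U\in K$. Every $V\in K$ crossing $U$ divides $\delta U$ into the members contained in $V$ and those contained in $V^c$. These two parts have size $m/2$, and the partition does not depend on $V$.*

The partition exists by Step 5. Let its parts have sizes $a,a'$, and let $b$ be the number of members of $\delta V$ contained in $U$. Then
$$a+b=c(U\cap V)=m=c(U\cap V^c)=a'+b,$$
so $a=a'=m/2$. Note that $m>0$ by Step 2.

Let $V'\in K$ also cross $U$. Choose sides so that some $\Lambda\in\delta U$ lies in $V\cap V'$. Then $U\cap V$ and $U\cap V'$ both split $\Lambda$, so they are nested by Step 5. They intersect and do not cover $Z$, so one contains the other. Hence one of the corresponding parts contains the other, and they are equal.

**(6.4)** *Let $U\in K$, and let $\Lambda_1,\Lambda_2$, possibly equal, lie in the same part of $\delta U$. If $x_i\in\Lambda_i\cap U$, then $\pi(x_1)=\pi(x_2)$.*

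Otherwise some $V\in K$ separates $x_1$ from $x_2$. By (6.3) it does not cross $U$. We may therefore assume $V\subseteq U$, $x_1\in V$ and $x_2\notin V$.

By (6.1) and (6.3), some $X\in K$ crosses $U$ and $V$ and contains $\Lambda_1\cup\Lambda_2$. Pick $y\in\Lambda_1\setminus U$. The minimum cut $X\cap U$ contains $x_1,x_2$ but not $y$. The minimum cut $X\setminus V$ contains $x_2,y$ but not $x_1$. Both miss $X^c$. So they cross and both split $\Lambda_1$, contradicting Step 5.

Now let $\Lambda\in\mathcal P$ be split by a member of $K$. Applying (6.4) to both sides of that cut shows that $\pi(\Lambda)$ has exactly two points, say $x,y$.

Suppose $\Lambda'\in\mathcal P$ has $\pi(\Lambda')=\{x,y'\}$ with $y'\neq x$. Take $U$ from (6.2). Then $\Lambda,\Lambda'$ lie in the same part of $\delta U$, since both meet the $K$-class of $x$. So $y=y'$ by (6.4).

In particular, the stabilizer of $x$ in $G_K$ fixes $y$. If $x$ were a vertex, this stabilizer would be infinite and could fix no other point of $Z$. So $x$ is an end, and likewise $y$. By (4.3), $\Lambda=\{x,y\}$. By (6.4), each part of each $\delta U$ has just one member, so $m=2$.

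We have proved all but the last sentence of the following.

**(6.5)** *Every pattern consists of pairwise disjoint pairs of ends, and has $m=2$. Join two $G$-orbits in $\mathcal P$ whenever some minimum cut splits a member of each. The resulting graph is connected.*

For connectedness, note that if $U,V\in K$ cross, then any member of $\delta U$ and any member of $\delta V$ are split by a common corner. So all members split by $K$ lie in one connected part of the graph. By Step 2 and (4.2), they represent every $G$-orbit.

By Lemma 2.1, each member of a pattern is the endpoint pair of a hyperbolic element.

### Step 7. The contradiction

**There is at most one pattern.** The union of two patterns is a pattern, so suppose $\mathcal P\subseteq\mathcal P'$. A minimum cut for $\mathcal P'$ splits exactly two members of $\mathcal P'$ and at least two of $\mathcal P$. Every member of $\mathcal P'$ is split by such a cut. Hence $\mathcal P=\mathcal P'$.

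**(7.1)** *No pair $(t,u)$ of hyperbolic elements with distinct axes is periodic.*

Otherwise every hyperbolic element of $\langle t,u\rangle$ is periodic, so its endpoint pair lies in the unique pattern. In particular, $t$ and $u$ share no endpoint. For large $n$ the element $t^nu^n$ is hyperbolic, and its endpoints converge to $t^{+\infty}$ and $u^{-\infty}$. By local finiteness, $\{t^{+\infty},u^{-\infty}\}$ lies in the pattern. This contradicts disjointness.

**(P2) fails.** Suppose $(P,P')$ is a periodic pair, fixing vertices $v\ne v'$.

If both groups are infinite, the orbit of $\{v,v'\}$ is a pattern. If $P$ is infinite and $P'$ is finite, the orbit of $\{v,sv\}$ is a pattern for $s\in P'\setminus\{1\}$. Both cases contradict (6.5).

So both groups are finite, and every pair of elements of $\langle P,P'\rangle=P*P'$ is periodic. By (7.1), $P=\langle s\rangle$ and $P'=\langle s'\rangle$ have order two. The endpoint pair $\ell$ of $ss'$ lies in the unique pattern, and $s$ exchanges its two points.

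Every cut splits an even number of members of the pattern. Indeed, parity is additive under symmetric difference, and $m=2$. So it suffices to see that the $\mathbb Z/2$-span of $\mathcal M$ contains all cuts. For $U,V\in\mathcal M$, the set $U\cap V$ is empty, or lies in $\mathcal M$, or equals $U+V+Z$. The span is therefore a Boolean algebra, and it contains all cuts by Step 2.

Choose one direction from each pair of directions at $v$ exchanged by $s$. This gives a cut $E$ with $sE=E^c$, which splits every $s$-invariant member of the pattern. The involution $s$ acts on the even set $\delta E$ and fixes $\ell$. So it fixes another member $\ell'$.

There are only finitely many $s$-invariant members, and $s$ is periodic. Hence $(\ell,\ell')$ is periodic. Generators of the groups of translations along these two lines now contradict (7.1).

**Conclusion.** So (P1) holds. Let $A$ be a periodic proper free factor, and let $\mathcal P$ be the orbit of $\partial A$. By (6.5), $A$ is $\mathbb Z$ or $\mathbb Z/2*\mathbb Z/2$. In the second case, a generating pair of subgroups of order two would give (P2). So $A$ is cyclic.

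Let $\langle g_1\rangle,\dots,\langle g_r\rangle$ represent the conjugacy classes in its $\Gamma$-orbit. Let $[g_j]$ be the class of $g_j$ in $H_1(T/G;\mathbb Z/2)\cong(\mathbb Z/2)^N$.

Up to complement, a cut $U$ is a sum modulo $2$ of halves, one for each edge in a finite set $D$. It splits a pair of ends exactly when the line joining them contains an odd number of edges of $D$.

Counting crossings with the images of the edges of $D$, with multiplicity, gives a linear form $\varphi_U$ on $H_1(T/G;\mathbb Z/2)$. The axis of $g_j$ has stabilizer $\langle g_j\rangle$. So $\varphi_U([g_j])$ is the parity of the number of translates of $\partial\langle g_j\rangle$ split by $U$.

Let $I$ be a nonempty proper subset of $\{1,\dots,r\}$. By (6.5), some minimum cut splits exactly one member whose orbit has index in $I$. Hence $\sum_{j\in I}[g_j]\ne0$. So $[g_1],\dots,[g_{r-1}]$ are linearly independent, and $r\le N+1$.

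Thus (c) holds, a contradiction. This proves Theorem 4.1. ∎

## 5. Proof of Theorem A

### The upper bound

Apply Theorem 4.1 to the preimage $\Gamma$ of $H$ in $\mathrm{Aut}(G)$. We need a nonempty $H$-invariant set of at most $\nu$ conjugacy classes of proper free factors. Recall that $H$ fixes each $[G_i]$.

**Case (c).** Take the smallest free factors containing the given cyclic subgroups.

**Case (b).** Let $W_1,\dots,W_r$ represent the conjugacy classes in one $\Gamma$-orbit of the family. Their minimal subtrees project to edge-disjoint connected subgraphs $Y_j$ of the quotient graph $Y$, which has first Betti number $N$.

Let $A_j$ be the smallest free factor containing $W_j$. It is proper, and is conjugate into the factor carried by $Y_j$. The classes $[A_j]$ form one $H$-orbit.

If $A_1$ has nontrivial image in $G/\langle\!\langle G_1,\dots,G_k\rangle\!\rangle=\pi_1(Y)$, so does every $A_j$. Then every $Y_j$ contains a cycle, and $r\le N$.

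Otherwise $A_1$ contains conjugates of $G_p$ and $G_q$ for some $p\ne q$, and so does every $A_j$. The corresponding two marked vertices are joined by $r$ edge-disjoint paths. Hence $r\le N+1$.

**Case (a).** The group $H$ acts on the quotient graph $Y$ and fixes each marked vertex. Erase unmarked vertices of valence two. There are no unmarked leaves.

Suppose $k\ge1$, and let $v$ be a marked vertex. Call the closures of the components of $Y\setminus\{v\}$ *branches*. Each contains a cycle or a second marked vertex.

If there are at least two branches, each carries a proper free factor. A branch containing a second marked vertex is $H$-invariant. If there is no such branch, there are at most $N$ branches.

If there is one branch, there is no loop at $v$, since $k+N\ge3$. The valence $d$ of $v$ is then at most $N+1$. If $d\ge2$, take the $d$ connected subgraphs obtained by deleting one edge at $v$. If $d=1$, delete $v$ and its edge. These subgraphs carry factors of rank $k+N-1\ge2$, which are proper.

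Now suppose $k=0$, so that $Y$ has at most $2N-2$ vertices. If $Y$ has a cut point, take its blocks that contain a cycle, counting loops as blocks. There are between $2$ and $N$ of them.

Otherwise, deleting any vertex $v$ with its incident edges leaves a connected graph $Y-v$. If some $Y-v$ contains a cycle, take its orbit, of size at most $2N-2$. If none does, every vertex has valence $N+1$. Then $Y$ has two vertices and $N+1$ edges, and we take the $N+1$ subgraphs obtained by deleting an edge. ∎

### The lower bound $N+1$

For $N=0$, take $H$ trivial. For $(k,N)=(0,2)$, take a subgroup of order three in $\mathrm{GL}_2(\mathbb Z)$. Assume now $N\ge1$ and $k+N\ge3$.

Choose $g_i\in G_i\setminus\{1\}$ and a basis $b_1,\dots,b_N$ of $F_N$. Put
$$b_0=(g_1\cdots g_kb_1\cdots b_N)^{-1},\qquad W=\langle g_1\rangle*\dots*\langle g_k\rangle*F_N .$$
Each $\langle b_j\rangle$ is a proper free factor of $G$.

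No proper free factor contains conjugates of all of $b_0,\dots,b_N$. Indeed, a proper free factor is killed by one of two kinds of homomorphism: a surjection $G\to\mathbb Z$ killing all $G_i$, or a map $G\to G_i$ that is injective on $G_i$ and kills the other $G_l$. Neither kind kills all the $b_j$.

In particular, $W$ is not simple. It is a vertex group of a peripheral splitting, obtained by amalgamating $W$ with each $G_i$ along $\langle g_i\rangle$.

Realize $W$ as a Fuchsian lattice whose quotient is a sphere with $k+N+1\ge4$ cusps or cone points, corresponding to the $g_i$ and $b_j$. Let $M$ be the group of orientation-preserving mapping classes that fix the first $k$ points and permute the other $N+1$. It is finitely generated and induces all permutations of the classes $[b_j]$. It contains a pseudo-Anosov element, so no closed geodesic has a finite $M$-orbit.

Each element of $M$ is represented by an automorphism of $W$ conjugating every $g_i$. This extends to an automorphism of $G$ by the same conjugations on the $G_i$. Let $H$ be generated by such extensions of finitely many generators of $M$. The classes $[\langle b_j\rangle]$ form an $H$-orbit of size $N+1$.

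Let $A$ be any proper free factor whose class has finite $H$-orbit, and apply Lemma 3.3(3).

A periodic pair of maximal peripheral subgroups of $W$ would give a periodic pair of conjugates of the $g_i$ with distinct fixed points in $\overline{\mathbb H^2}$. The group they generate contains a hyperbolic isometry of $\mathbb H^2$. This would give a periodic closed geodesic.

So, after conjugation, $B=A\cap W$ is a periodic proper free factor of $W$. It is finitely generated and has infinite index. If $B$ contained a hyperbolic isometry of $\mathbb H^2$, the frontier of the convex hull of its limit set would project to a finite nonempty set of closed geodesics. These would again be periodic.

Hence the nonperipheral group $B$ is conjugate into some $\langle b_j\rangle$. By malnormality, $A$ contains a conjugate of $b_j$.

So the set of $j$ such that $A$ contains a conjugate of $b_j$ is a nonempty proper subset of $\{0,\dots,N\}$. Its orbit under the symmetric group has at least $N+1$ elements. Therefore so does the $H$-orbit of $[A]$. ∎

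### The lower bound $6$ for $F_4$

Let $F_4=\pi_1(K_{3,3})$ and $H=\mathrm{Aut}(K_{3,3})$, of order $72$. The normal Sylow subgroup $E\cong(\mathbb Z/3)^2$ acts simply transitively on edges. So its preimage in $\mathrm{Aut}(F_4)$ is $\mathbb Z/3*\mathbb Z/3$.

Suppose $E$ preserves the class of a proper free factor $A$. The normalizer $\tilde A$ of $A$ in $\mathbb Z/3*\mathbb Z/3$ then satisfies $\tilde A/A\cong E$. So $\operatorname{rank}A-1=-9\chi(\tilde A)$ is divisible by $3$, which forces $A\cong\mathbb Z$. Then $\tilde A$ is a two-ended subgroup of $\mathbb Z/3*\mathbb Z/3$, hence cyclic. It cannot map onto $E$.

A subgroup of $H$ not containing $E$ has index divisible by $3$. The index is not $3$, because a Sylow $2$-subgroup acts irreducibly on $E$. So every orbit has at least $6=\nu$ elements. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

**(1)⇒(4).** Finite fix type [GH, Definitions 6.5 and 6.6] concerns certain groups of automorphisms of point stabilizers of arational trees. It requires each of them to have the same fixed subgroup as one of its finitely generated subgroups.

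These point stabilizers are cyclic or conjugate to some $G_i$. So under (1), every subgroup has finite fix type. The centralizer version is [GH, Lemma 6.8]. By [GH, Proposition 6.10], a subgroup of finite fix type in the isometric stabilizer of an arational tree virtually fixes a free splitting.

**(4)⇒(2).** Suppose $H$ has no fully irreducible element and no finite orbit of proper free factors. The proof of [GH, Theorem 7.1] shows, without using finite fix type, that $H$ is virtually contained in the isometric stabilizer of an arational tree. By (4), it virtually fixes a free splitting, and hence the class of a proper free factor. This is a contradiction. Theorem A now gives (2).

**(2)⇒(3)** is immediate.

**(3)⇒(1).** Suppose $P=G_1$ fails the chain condition. Write $G=P*B_2*\dots*B_n$, where $n=k+N\ge3$. Each $B_j$ is one of the $G_i$ or is generated by a basis element of $F_N$. Put
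$$Q_1=B_2*\dots*B_{n-1},\qquad Q=Q_1*B_n,\qquad R=P*Q_1 .$$
Extend automorphisms of $P$ to $G$ by the identity on $Q$.

For $P'\le P$, let $D(P')$ be the group of automorphisms of $G$ that are the identity on $P$, act by a conjugation on each $G_i$, and preserve $P'*Q$. If $\alpha\in\mathrm{Aut}(P)$ fixes $P'$ pointwise, it commutes with $D(P')$. This is checked separately on $P$ and on $Q$.

A *test set* is a nonempty finite set of conjugacy classes of proper free factors or of nonperipheral elements. There are countably many test sets.

**Lemma 6.1.** *Let $\alpha\in\mathrm{Aut}(P)$ and $P'\le P$. Suppose $P''=P'\cap\mathrm{Fix}(\alpha)$ is an infinite proper subgroup of $P'$. Then for each test set $\mathcal A$ there is $\phi\in D(P')$ with $\alpha\phi\mathcal A\ne\phi\mathcal A$.*

*Proof.* Pick $a\in P'\setminus P''$ and $q\in B_n\setminus\{1\}$. Let $S$ be the Bass–Serre tree of $R*B_n$, with base edge $e$.

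We first use $D(P')$ to make some member of $\mathcal A$ nonelliptic in $S$. Take a nonperipheral element $g$ representing, or lying in, a member of $\mathcal A$. If $g$ is elliptic, there are three cases.

- If $g$ is conjugate into $B_n$, then $B_n=\langle t\rangle$ is nonperipheral. Apply $t\mapsto ta$.
- If $g$ is conjugate into $B_j$ with $j<n$, then $B_j=\langle t\rangle$ is nonperipheral. Apply $t\mapsto tq$.
- Otherwise, a cyclically reduced form of $g$ in $R$ involves at least two factors, including some $B_j$. Conjugate $B_j$ by $q$.

In each case $g$ becomes hyperbolic. Replace $\mathcal A$ by its image.

Consider all subgroups $X$ whose class lies in $\mathcal A$, and all $X=\langle g\rangle$ with $[g]\in\mathcal A$. Keep those that are nonelliptic and whose minimal subtree $S_X$ contains $e$. There are finitely many, because each $S_X/X$ is finite and $G$ acts freely on edges.

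Define a set $\mathcal L(\mathcal A)$ as follows. If $X\cap R\neq1$, include the subgroup $X\cap R$. If $X\cap R=1$, include all $r\in R\setminus\{1\}$ with $re\subseteq S_X$.

The set $\mathcal L=\mathcal L(\mathcal A)$ is finite and nonempty. Its members are nontrivial elements or nontrivial free factors of $R$. None equals $R$, since a proper free factor containing $R$ equals $R$ by rank, and is then elliptic. If $\theta$ preserves $R$, $B_n$ and $\mathcal F$, then $\mathcal L(\theta\mathcal A)=\theta\mathcal L$.

For $c\in P'*Q_1$, let $\tau_c\in D(P')$ be the identity on $R$ and the map $x\mapsto c^{-1}xc$ on $B_n$. Up to an inner automorphism, it conjugates $R$ by $c$ and fixes $B_n$. So $\mathcal L(\tau_c\mathcal A)=c\mathcal Lc^{-1}$.

Suppose $\alpha$ preserves every $\tau_c\mathcal A$. Taking $c=1$ gives $\alpha\mathcal L=\mathcal L$. It follows that conjugation by every $c^{-1}\alpha(c)$ preserves $\mathcal L$.

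Put $d=a^{-1}\alpha(a)\in P\setminus\{1\}$, and take $c=aw$ with $w\in P''*Q_1$. We see that
$$\Delta=\langle\, w^{-1}dw: w\in P''*Q_1\,\rangle$$
permutes $\mathcal L$. So a finite-index subgroup of $\Delta$ fixes some $\lambda\in\mathcal L$.

For $q_1\in Q_1\setminus\{1\}$, the group $\Delta$ contains the free product of the infinitely many groups $p^{-1}q_1^{-1}\langle d\rangle q_1p$, with $p\in P''$. It is therefore neither virtually peripheral nor virtually cyclic. Centralizers of nontrivial elements are peripheral or cyclic, so $\lambda$ is a free factor.

Malnormality gives $\Delta\le\lambda$. Since $Q_1$ normalizes $\Delta$, it also gives $Q_1\le\lambda$. Since $d\in\lambda$, we have $P\le\lambda$. Thus $\lambda=R$, a contradiction. ∎

Since $P$ fails the chain condition, there are $\alpha_1,\alpha_2,\ldots\in\mathrm{Aut}(P)$ such that the groups $P_0=P$ and $P_j=\mathrm{Fix}(\alpha_1,\dots,\alpha_j)$ strictly decrease. All $P_j$ are infinite. In the centralizer version, we take the $\alpha_j$ inner in $P$.

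Enumerate the test sets as $\mathcal A_1,\mathcal A_2,\dots$, and put $\psi_0=\mathrm{id}$. By Lemma 6.1, choose inductively $\phi_j\in D(P_{j-1})$ such that $\alpha_j$ does not preserve $\phi_j\psi_{j-1}\mathcal A_j$. Set
$$\psi_j=\phi_j\psi_{j-1},\qquad\beta_j=\psi_j^{-1}\alpha_j\psi_j .$$
Let $H\le\mathrm{Out}(G,\mathcal F)$ be generated by the $\beta_j$. It lies in $\mathrm{Out}(G,\mathcal F^{(t)})$ if the $\alpha_j$ are inner in $P$.

Since $\beta_j\mathcal A_j\ne\mathcal A_j$, the group $H$ preserves no test set. So it has no finite orbit of proper free factors or of nonperipheral conjugacy classes.

On the other hand, $\phi_l$ commutes with $\alpha_j$ for $l>j$. Hence
$$\beta_j=\psi_l^{-1}\alpha_j\psi_l\qquad\text{for all }l\ge j .$$
So $\beta_1,\dots,\beta_l$ all preserve the proper free factor $\psi_l^{-1}(Q)$, and $H$ contains no fully irreducible element. Thus (3) fails, which proves Theorem C. ∎

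**Example 6.2.** The last formula also shows that $H\cong\langle\alpha_1,\alpha_2,\dots\rangle$, since $\mathrm{Aut}(P)$ embeds in $\mathrm{Out}(G)$.

Let $P$ be Thompson's group $F$. Let $\alpha_j$ be conjugation by a nontrivial element supported in $I_j$, where the $I_j$ are disjoint dyadic intervals. The copy of $F$ supported in $I_j$ has trivial centre, so the groups $P_j$ strictly decrease.

Thus, for the finitely presented torsion-free group $G=F*F*F$ with its Grushko decomposition, $\mathrm{Out}(G,\mathcal F^{(t)})$ contains a free abelian subgroup with no fully irreducible element and no finite orbit of proper free factors or of nonperipheral conjugacy classes.
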